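\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\Cc}{\mathcal C}\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}\newcommand{\Mm}{\mathcal M}
\newcommand{\af}{\alpha_{\mathbf f}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{The sharp range of Ekeland--Lasry rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerman extended the Ekeland--Lasry theorem to contact forms $f\lambda_Q$ on prequantization spaces with $\max f/\min f<2$. We replace the constant $2$ by $N+1$, where $N$ is the order of the fibre class, and show that $N+1$ is optimal for every $N$. No filling or nondegeneracy is assumed, and the method applies to Morse--Bott constellations on arbitrary closed contact manifolds.

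The orbits detected by such theorems are geometrically distinct when there are no fast orbits. We show that this hypothesis cannot be removed. For $n\ge4$ there are smooth star-shaped hypersurfaces in $\R^{2n}$, arbitrarily $C^0$-close to the round sphere, with only two geometrically distinct closed characteristics in the Ekeland--Lasry action interval. For large $n$ there are pinched hypersurfaces with only one.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limits of the following classical result and of its descendants in contact geometry.

\begin{Theorem}[\cite{EL}]\label{el}
A convex hypersurface in $\R^{2n}$ lying between concentric spheres of radii $r$ and $R<\sqrt2\,r$ has at least $n$ geometrically distinct closed characteristics with action in $[\pi r^2,\pi R^2]$.
\end{Theorem}

Contact manifolds below are closed and connected, $f$ is a smooth positive function, and $S^1=\R/\Z$. As in \cite{Ke}, two closed Reeb orbits are \textbf{distinct} if neither is an iterate of the other, and \textbf{geometrically distinct} if their images differ.

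\subsection{Prequantization spaces}
Let $M\to Q$ be a prequantization space, with Boothby--Wang form $\lambda_Q$ scaled so that the fibres have period $1$. Let $\af$ be the homotopy class of a fibre and $N\in\{1,2,\dots,\infty\}$ its order.

\begin{Theorem}[{\cite[Theorem 1.6]{Ke}}]\label{kerman}
If $\max f/\min f<2$, then $f\lambda_Q$ has at least $\frac12\dim Q+1$ distinct closed Reeb orbits in the class $\af$ with period in $[\min f,\max f]$.
\end{Theorem}

Let $\operatorname{cl}(Q;\K)$ be the greatest number of classes of positive degree in $H^*(Q;\K)$ with nonzero product. Note that $\operatorname{cl}(Q;\mathbb Q)\ge\frac12\dim Q$.

\begin{Theorem}\label{main}
Let $\K=\mathbb Q$, or let $\K=\Z/p$ for a prime $p$ such that $\af$ is not a $p$-th power. If
$$\frac{\max f}{\min f}<N+1,$$
then $f\lambda_Q$ has at least $\operatorname{cl}(Q;\K)+1$ distinct closed Reeb orbits in the class $\af$ with period in $[\min f,\max f]$. They are geometrically distinct if $\af$ is primitive, if $N=\infty$, or if $f\lambda_Q$ has no contractible closed orbit of period at most $\max f-\min f$.
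\end{Theorem}

This range cannot be enlarged.

\begin{Theorem}\label{sharp}
Let $n\ge2$, $1\le N<\infty$ and $\epsilon>0$. On $S^{2n-1}/\Z_N\to\C P^{n-1}$ there is an $f$ with $\max f/\min f<N+1+\epsilon$ such that $f\lambda_Q$ has only $n-1$ distinct closed orbits in the class $\af$ with period at most $\max f$. For $N=1$ the corresponding hypersurface is strictly convex. Hence the constant $\sqrt2$ in Theorem \ref{el} is optimal for the stated action interval.
\end{Theorem}

\subsection{Morse--Bott constellations}
Let $\lambda_0$ be a Morse--Bott contact form on $M$, and let $T$ be the least period of its closed orbits in a free homotopy class $\alpha$. Let $T^+$ be the next period in this class and $T_c$ the least period of a contractible orbit. Either may be infinite.

Let $\Cc$ be a component of the manifold of orbits of class $\alpha$ and period $T$, and assume that its orbits are simple. Put $Q=\Cc/S^1$. Let $\mathfrak a\subset H^{>0}(Q;\K)$ consist of the classes whose pullback to $\Cc$ extends over the space $L_\alpha M$ of loops in the class $\alpha$. Let $\ell$ be the greatest number of elements of $\mathfrak a$ with nonzero product.

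\begin{Theorem}\label{general}
Suppose that $\alpha$ is not a square, and take $\K=\Z/2$. If
\begin{equation}\label{range}
\frac{\max f}{\min f}<\frac{\min\{T^+,\,T+T_c\}}{T},
\end{equation}
then the closed orbits of $f\lambda_0$ of class $\alpha$ and period in $[T\min f,T\max f]$ either have infinitely many different images or have at least $\ell+1$ different periods.
\end{Theorem}

Kerman's theorem on rigid constellations \cite[Theorem 1.12]{Ke} allows several periods and gives a Morse-type count. However, it requires the orbits of $f\lambda_0$ in the interval to be nondegenerate, and it has the least period of \emph{all} orbits in place of $T_c$. For the standard forms on the three-torus, for instance, $T^+=T_c=\infty$, so Theorem \ref{general} applies to every $f$.

\subsection{Fast orbits}
Let $\lambda_{st}$ be the standard form of period $1$ on $S^{2n-1}$. Then $f\lambda_{st}$ corresponds to the star-shaped hypersurface on which $\pi|z|^2=f$. One would like Theorem \ref{el} to hold for all such hypersurfaces. That is, one would like $n$ geometrically distinct orbits in Theorem \ref{kerman} with no assumption on fast orbits. Kerman showed that pinching does not exclude fast orbits \cite[Theorem 1.19]{Ke}. We show that they can actually lower the count.

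\begin{Theorem}\label{fast}
Let $0<\epsilon<\frac12$ and $n\ge4$. For each of the following statements there is a smooth $f$ with $\max f/\min f<1+\epsilon$ such that it holds for $f\lambda_{st}$.
\begin{enumerate}
\item[(a)] If $n$ is sufficiently large in terms of $\epsilon$, there is exactly one simple closed orbit of period at most $(2-\epsilon)\min f$.
\item[(b)] There are exactly two simple closed orbits of period at most $(2-\epsilon)\min f$.
\item[(c)] For a prescribed $\Lambda\ge2$, there are exactly three simple closed orbits of period at most $\Lambda\min f$.
\item[(d)] There are only $n-1$ simple closed orbits of period at most $\max f$, although every closed orbit has period greater than $(1-\epsilon)(\max f-\min f)$.
\end{enumerate}
\end{Theorem}

By (a) and Theorem \ref{main}, for large $n$ the number of geometrically distinct closed characteristics that $\sqrt2$-pinching forces in $[\pi r^2,\pi R^2]$ is exactly one. By (d), the threshold $\max f-\min f$ in Theorem \ref{main} is optimal.

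The examples are degenerate, and their long orbits are not controlled. So they do not decide the conjecture that every star-shaped hypersurface has $n$ closed characteristics in total.

\subsection{Related works}
For $\max f/\min f<2$, Albers, Gutt and Hein \cite{AGH} raised the count in Theorem \ref{kerman} to $\operatorname{cl}(Q;\Z/2)+1$. Theorem \ref{main} recovers this count when $\af$ is not a square. The range $N+1$ is noted in \cite{Ke} for exactly fillable $M$, with homotopy classes taken in the filling.

The multiplicity results for pinched forms in \cite{BLMR,GG,AGH} all exclude fast orbits or list them as an alternative. So does Stalljohann's recent result for perturbations of Zoll forms \cite[Theorem C]{St}. For dynamically convex hypersurfaces, \c Cineli, Ginzburg and G\"urel \cite{CGG} obtain $n$ closed characteristics without pinching.

Section \ref{s2} combines neck stretching with the approach of Floer and Hofer to cuplength estimates \cite{Fl,Ho}. That only contractible orbits obstruct compactness at the negative end is an idea from \cite{AFM}. Theorem \ref{sharp} is a perturbative version of Schlenk's observation that an ellipsoid with area ratio above $2$ embeds in a ball smaller than its circumscribed one \cite{Sc}.

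Section \ref{s4} uses a plug with a Lyapunov function, as do \cite{Ci,GRZ,Ke}, and merges critical points in the manner of Takens \cite{Ta}. Joining orbits by a tree and collapsing it recalls the $C^0$ counterexample to the Arnold conjecture in \cite{BHS}. Here the result is smooth, and the orbits become different iterates of one orbit.

\section{The Proof of Theorems \ref{main} and \ref{general}}\label{s2}

We prove the two theorems together. For Theorem \ref{main} take $\lambda_0=\lambda_Q$, $\alpha=\af$ and $\Cc=M$. Since $\af$ is central, $T=1$, $T_c=N$ and $T^+=N+1$, so the hypothesis is \eqref{range}. The projection $\Cc\to Q$ extends to $L_\alpha M$ by evaluating loops at $0$, so $\ell=\operatorname{cl}(Q;\K)$. In both theorems, the multiplicity of every closed orbit in the class $\alpha$ is invertible in $\K$.

Put $\lambda=f\lambda_0$, $m_-=\min f$ and $m_+=\max f$. Let $\Oo$ be the set of closed orbits of $\lambda$, up to time shift, of class $\alpha$ and period in $[Tm_-,Tm_+]$. If $\Oo$ is infinite, its orbits have infinitely many images. We therefore assume that $\Oo$ is finite, with periods $c_1<\dots<c_m$, and prove that $m\ge\ell+1$.

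\medskip\noindent\textbf{Step 1.} We set up the cylinders. For $b>0$ choose $g\colon\R\times M\to(0,\infty)$, nondecreasing in $r\in\R$, with
$$g=m_-\ \text{ for } r\le-b-1,\qquad g=f\ \text{ for } |r|\le b,\qquad g=m_+\ \text{ for } r\ge b+1 .$$
The two transitions are chosen independently of $b$, up to translation. Put $\hat\lambda=g\lambda_0$.

Fix a $d\lambda_0$-compatible complex structure $j$ on $\ker\lambda_0$, lifted from $Q$ in the Boothby--Wang case. Let $J_b$ equal $j$ on $\ker\lambda_0$ and send $\partial_r$ to the Reeb field $R_r$ of $g(r,\cdot)\lambda_0$. Then $dr\circ J_b=-\hat\lambda$. For $V=p\,\partial_r+qR_r+V_0$ with $V_0\in\ker\lambda_0$,
\begin{equation}\label{pos}
d\hat\lambda(V,J_bV)=\frac{\partial_rg}{g}(p^2+q^2)+g\,d\lambda_0(V_0,jV_0)\ge0 .
\end{equation}
It follows that $J_b$ is compatible with $d(e^{\varepsilon r}\hat\lambda)$ for every $\varepsilon>0$.

Let $u=(a,v)\colon\R\times S^1\to\R\times M$ be $J_b$-holomorphic, positively asymptotic to an orbit of $\Cc$ as $s\to\infty$ and negatively asymptotic to one as $s\to-\infty$. By \eqref{pos}, the function
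$$A_u(s)=\int_{S^1}u(s,\cdot)^*\hat\lambda$$
increases weakly from $Tm_-$ to $Tm_+$. It is the derivative of $\bar a(s)=\int a(s,t)\,dt$. Let $\Pp_b$ be the space of these cylinders, normalized by $\bar a(0)=0$. With $s_b=b/(2Tm_+)$ we have
\begin{equation}\label{height}
|\bar a(s)|\le b/2\quad\text{for } |s|\le s_b .
\end{equation}
Rotation of the domain acts freely on $\Pp_b$. We write $\ev$ for the positive asymptotic limit.

\begin{Lemma}\label{degree}
Every invariant $C^\infty_{loc}$-neighborhood of $\Pp_b$ contains a compact invariant family $\Pp'$ of cylinders, uniformly asymptotic to $\Cc$, such that $\Mm=\Pp'/S^1$ is a closed manifold and $\ev^*\colon H^*(Q;\K)\to H^*(\Mm;\K)$ is injective.
\end{Lemma}

\begin{proof}
Join $g$ linearly to a nondecreasing function of $r$ alone with the same ends. This gives a path $J^\theta$ with $J^1=J_b$. After a change of the coordinate $r$, the structure $J^0$ is cylindrical for $\lambda_0$. Its cylinders with ends in $\Cc$ have zero $d\lambda_0$-energy. So they are the trivial cylinders, which are regular and form a copy of $Q$.

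Fix $\varepsilon$ so small that
\begin{equation}\label{room}
e^{2\varepsilon(b+1)}\,Tm_+/m_-<\min\{T^+,T+T_c\}.
\end{equation}
We claim that the parametric moduli space is compact, and remains so under small perturbations of the path in $\{|r|<b+1\}$.

By the compactness theorem for Morse--Bott ends \cite{BEHWZ}, a sequence of cylinders subconverges to a building of genus zero. By exactness, each component has exactly one positive end. A chain of components joins the top of the building to its bottom along orbits of class $\alpha$. Every other negative end of this chain is capped off by the building, so it is contractible.

In a symplectization level, a component of the chain whose positive end has period $T$ is a trivial cylinder, because $T$ is the least period in the class $\alpha$. Hence there are no upper levels. In the main level, Stokes' theorem bounds the sum of the $\lambda_0$-periods of the negative ends by the left side of \eqref{room}. So there is a single negative end, and it has period $T$. Hence there are no lower levels either, and the claim follows.

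Our cylinders have a simple end, so their injective points are dense, and they all cross $\{|r|<b+1\}$. A generic small perturbation of the path there, fixing $J^0$, therefore makes the parametric moduli space a compact manifold \cite{Bo,Dr}. The component containing $Q$ has boundary $Q\sqcup\Mm$, with $\Mm$ lying over $\theta=1$. Thus $\ev|_{\Mm}$ has degree one modulo $2$.

In the Boothby--Wang case the asymptotic operators are complex linear. The linearized operators then deform through Fredholm operators to their complex linear parts, and this orients the cobordism. So the degree is one over $\Z$. In both cases $\ev^*$ is injective by Poincar\'e duality.

Finally, let the perturbation tend to zero. By the same compactness argument, the normalization $\bar a(0)=0$ still applies to the curves of $\Mm$, and the normalized curves approach $\Pp_b$.
\end{proof}

\noindent\textbf{Step 2.} We describe the pieces of small energy.

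\begin{Lemma}\label{small}
Let $b_\nu\to\infty$, $u_\nu\in\Pp_{b_\nu}$ and $|s_\nu|\le s_{b_\nu}$, and suppose that $A_{u_\nu}(s_\nu+2)-A_{u_\nu}(s_\nu-2)\to0$. Along a subsequence, $v_\nu(s_\nu,\cdot)$ converges to a loop of degree $k\ge1$ in the image of a simple orbit $x$ with $x^k\in\Oo$. Moreover $A_{u_\nu}(s_\nu)$ converges to the period of $x^k$.
\end{Lemma}

\begin{proof}
We have $\Delta a\,ds\wedge dt=u^*d\hat\lambda$. For nondecreasing $\phi\colon\R\to[0,1]$, Stokes' theorem applied to $\phi(r)\hat\lambda$ gives $\int\phi'(a)|\nabla a|^2\le Tm_+$.

Suppose that the gradients blow up at points with $|s-s_\nu|\le1$. Rescaling and translating in $r$ yields a nonconstant holomorphic plane for a structure of the same type. It has zero $d\hat\lambda$-energy and obeys the same integral bound. Its height is harmonic, so it is the real part of an entire function. A nonconstant entire function omits at most one value, which would violate the integral bound. So the height is constant, and by \eqref{pos} the plane is constant. This is a contradiction.

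The gradients are therefore bounded, and by \eqref{height} these pieces eventually lie in $\{|r|\le b\}$. After translation they subconverge to a map of zero $d\lambda$-energy. The limit loop is tangent to the Reeb field of $\lambda$, lies in the class $\alpha$, and has $\lambda$-integral $\lim A_{u_\nu}(s_\nu)\in[Tm_-,Tm_+]$.
\end{proof}

\noindent\textbf{Step 3.} We cover $\Pp_b$ by $m$ open sets. Fix disjoint tubular neighborhoods of the simple orbits underlying $\Oo$. Let $\mathcal L$ be the open set of loops that lie in the tube of some $x$ and have a degree $k$ with $x^k\in\Oo$. By Lemma \ref{small} there is a $\delta>0$ such that, for all large $b$ and all $u\in\Pp_b$,
\begin{equation}\label{tube}
|s|\le s_b\ \text{ and }\ A_u(s+2)-A_u(s-2)<\delta\quad\Longrightarrow\quad v(s,\cdot)\in\mathcal L .
\end{equation}
The function $A_u$ varies by $O(1/b)$ on some interval of length $12$ in $[-s_b,s_b]$. By Lemma \ref{small} again, we can fix $b$ so large that each $u\in\Pp_b$ satisfies $|A_u-c_i|<\delta/4$ on such an interval, for some $i$.

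For an arbitrary smooth cylinder $u$, consider the weight $\max\{0,\delta/2-|A_u(s)-c_i|\}$ on $[-s_b,s_b]$. When it is not identically zero, let $s_i(u)$ be its centre of mass. Let $\mathcal U_i$ be the set of $u$ for which $s_i(u)$ is defined and $v(s_i(u),\cdot)\in\mathcal L$. This set is open and rotation invariant.

For $u\in\Pp_b$ and $i$ as above, the weight is positive on an interval, is at most $\delta/2$, and has mass at least $3\delta$. So $s_i(u)$ is at distance at least $3$ from the ends of that interval, and $u\in\mathcal U_i$ by \eqref{tube}. Thus the $\mathcal U_i$ cover $\Pp_b$. We take $\Pp'\subset\bigcup\mathcal U_i$ from Lemma \ref{degree}.

\medskip\noindent\textbf{Step 4.} We show that $\ev^*\mathfrak a$ vanishes on each $(\Pp'\cap\mathcal U_i)/S^1$. The set $\Pp'\cap\mathcal U_i$ splits into disjoint open sets $\mathcal V$ on which $x$ and $k$ are constant. Let $\vartheta$ be the angular coordinate of the tube around $x$. For $u\in\mathcal V$, let $\Theta(u)\in S^1$ be the average of the degree zero map $t\mapsto\vartheta(v(s_i(u),t))-kt$. Rotating $u$ by $t_0$ adds $kt_0$ to $\Theta(u)$, so $\Theta^{-1}(0)\to\mathcal V/S^1$ is a $k$-fold covering.

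The map $\ev\colon\Theta^{-1}(0)\to\Cc\subset L_\alpha M$ is homotopic to $u\mapsto v(s_i(u),\cdot)$. The latter contracts linearly in the tube to the single loop $x^k$. So $\ev^*\mathfrak a$ vanishes on the covering. Since $k$ is invertible in $\K$, it vanishes on $\mathcal V/S^1$ by transfer.

Consequently every product of $m$ elements of $\mathfrak a$ vanishes on $\Mm$, and hence on $Q$. This gives $m\ge\ell+1$ and proves Theorem \ref{general}.

For Theorem \ref{main} it remains to compare the orbits. If $\gamma$ and $\gamma^l$ with $l>1$ both represent $\af$, then $l\ge N+1$, so they cannot both lie in $\Oo$. If $x^k,x^{k'}\in\Oo$ with $k<k'$, then $x^{k'-k}$ is contractible and has period at most $m_+-m_-$. In that case $\af$ has finite order and is not primitive. \qed

\section{The Proof of Theorem \ref{sharp}}

Write $I_i=\pi|z_i|^2$. Consider the ellipsoid $\Sigma=\{\sum I_i/a_i=1\}$ with rationally independent
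$$1=a_1<\dots<a_{n-1}<2,\qquad a_n=N+1+\delta .$$
Here $0<\delta<\min\{\epsilon,1\}$. The simple closed characteristics are the axis circles $\gamma_i$, of action $a_i$. We push $\Sigma$ into a smaller ball by a $C^\infty$-small symplectomorphism.

Let $\vartheta\in S^1$ be the angle of $z_n$, and put
$$w=z_1e^{-2\pi i(N+1)\vartheta},\qquad I=I_n+(N+1)I_1 .$$
Then $(w,z_2,\dots,z_{n-1},I,\vartheta)$ are symplectic coordinates near $\gamma_n$, and $w$ is $\Z_N$-invariant. Cut off the Hamiltonian generating $w\mapsto w+s$. This gives an equivariant Hamiltonian isotopy $\phi_s$, supported near $\gamma_n$, which equals the translation on a fixed neighborhood of $\gamma_n$ for small $s$. For $z\in\Sigma$ in that neighborhood,
$$\pi|\phi_s(z)|^2=a_n-\delta\pi|w|^2-N\pi|w+s|^2-\sum_{1<i<n}\Big(\frac{a_n}{a_i}-1\Big)I_i .$$
For $s\ne0$ this is less than $a_n$, since $w$ and $w+s$ cannot both vanish. On the rest of $\Sigma$ the same inequality holds for small $s$, by compactness.

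Thus $\phi_s(\Sigma)$ is strictly convex, and $1\le\pi|z|^2<a_n$ on it. Its quotient carries a form $f\lambda_Q$ with $1/N\le f<a_n/N$. The closed orbits of class $\af$ are the $l$-fold iterates of the $\phi_s(\gamma_i)/\Z_N$ with $l\equiv1\pmod N$, and their periods are $la_i/N$. A period at most $\max f$ forces $i<n$ and $l\in\{1,N+1\}$. This leaves only $n-1$ distinct orbits. \qed

\section{Absorbing closed Reeb orbits}\label{s4}

In this section $M=S^{2n-1}$ with $n\ge4$, and $\lambda$ is a contact form for the standard structure $\xi$, with Reeb field $R$. Fix $L>0$, and call a closed orbit \textbf{$L$-short} if its period is at most $L$. Put $\lambda_{\C}=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$. Hamiltonian vector fields are defined by $i_{X_H}d\lambda_{\C}=-dH$.

Fix $\rho=(\rho_1,\dots,\rho_{n-2})\in\mathbb Q^{n-2}$ with common denominator $K$, and put $\rho_0=0$. For an integer $k$, call $i\in\{0,\dots,n-2\}$ \textbf{active} if $k\rho_i\in\Z$, and \textbf{passive} otherwise. Use coordinates $w_i=x_i+\sqrt{-1}\,y_i$ on $\C^{n-1}$, and for $\eta>0$ set
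$$\kappa=\eta\sum_{i\text{ active}}x_iy_i,\qquad \Phi_k(t)=\operatorname{diag}\big(e^{2\pi\sqrt{-1}\,k\rho_it}\big)\circ\exp(tX_\kappa),\quad t\in[0,1].$$
The path $\Phi_k$ is nondegenerate, with Conley--Zehnder index
\begin{equation}\label{index}
I_\rho(k)=\sum_i\big(\lfloor k\rho_i\rfloor+\lceil k\rho_i\rceil\big).
\end{equation}

\begin{Definition}
A simple closed orbit of integer period $k\in[2,L]$ \textbf{matches} $\rho$ if the following hold.
\begin{enumerate}
\item[(m1)] $k$ is the least common multiple of the denominators of the active $\rho_i$.
\item[(m2)] In a trivialization of $\xi$ extending over a disc, its linearized flow is homotopic to $\Phi_k$ through paths that start at the identity and whose endpoints $P$ satisfy $\det(P^l-1)\ne0$ for all integers $1\le l\le L/k$.
\end{enumerate}
\end{Definition}

The value of $\eta$ is irrelevant here. Nondegenerate paths are classified by their index \cite{SZ}. So if $L<2k$, then (m2) says just that the orbit is nondegenerate of index $I_\rho(k)$.

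\begin{Proposition}\label{absorb}
Suppose that $\lambda$ has finitely many simple $L$-short orbits. Suppose that $\gamma_1,\dots,\gamma_d$ among them match $\rho$ and have different periods $k_1,\dots,k_d$. Then there is a smooth $f$, arbitrarily $C^0$-close to $1$, such that the simple $L$-short orbits of $f\lambda$ are exactly the following: one new orbit $x$ of period $1$, and those of $\lambda$ other than the $\gamma_j$. Near the latter, $f=1$.
\end{Proposition}

We will join each $\gamma_j$ to the $k_j$-fold cover of a loop $x$ by an annulus of circles of equal action. We then make the flow periodic near the annuli, and perturb it so that only $x$ survives.

\subsection{A normal form near the orbits}
Let $\gamma=\gamma_j$ and $k=k_j$. Choose coordinates $(\varphi,w)\in S^1\times\C^{n-1}$ near $\gamma=\{w=0\}$ in which
$$\lambda=\frac{k\,(d\varphi+\lambda_{\C})}{1+H^0(\varphi,w)+E(\varphi,w)},$$
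where $H^0$ is quadratic in $w$ and $E=O(|w|^3)$. The linearized flow is generated by $H^0$. The framing can be prescribed. We let it differ from the disc trivialization by the loop $\operatorname{diag}(e^{2\pi\sqrt{-1}\,k\rho_it})$ on the active coordinates. Then (m2) provides a path $H^\theta$ of periodic quadratic Hamiltonians, with no nonzero solutions of integer period $l\le L/k$, ending at
$$H^1=H_{pas}+\kappa,\qquad H_{pas}=\pi k\sum_{i\text{ passive}}\rho_i|w_i|^2 .$$

Take a function $\chi(|w|)\in[0,1]$ equal to $1$ near $0$ and to $0$ for $|w|\ge\delta$, with $|w||\chi'|\le\delta$. Replace $H^0+E$ by $H^{\chi}+(1-\chi)E$.

For small $\delta$ this creates no $L$-short orbits. Indeed, the new flow satisfies $|\dot w|\le C|w|$ and $\dot\varphi=1/k+O(|w|^2)$, uniformly in $\delta$. Along an $L$-short orbit that meets $\{0<|w|\le\delta\}$, the radius $|w|$ therefore changes by a bounded factor, and $\chi$ changes by $O(\delta)$. If such orbits existed for $\delta\to0$, rescaling $w$ would give a nonzero solution of some $H^\theta$ of period $l\le L/k$.

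So we may assume that $H^0=H^1$ and $E=0$ near $\gamma$. There $R=(\partial_\varphi+X_{H^1})/k$, and
$$Z=(\partial_\varphi+X_{H_{pas}})/k$$
generates an action $\sigma$ of $\R/K\Z$ that preserves $\lambda$. By (m2), the passive coordinates vanish on every $L$-short $\sigma$-orbit in this neighborhood.

Let $C_j$ be the set where the active coordinates vanish. There $R=Z$. The invariant function $\tau_j=\sum_{i\text{ active}}(y_i^2-x_i^2)$ satisfies $R\tau_j>0$ off $C_j$.

By (m1) some $i\ge1$ is active. For small $s_0$, let $B_j$ be the annulus on which $x_0=y_i\in[0,2s_0]$ and all other real coordinates of $w$ vanish. One of its boundary circles is $\gamma$. On $B_j$ we have $\kappa=\tau_j=0$ and $\lambda=k\,d\varphi$.

\subsection{The annuli}
Our model near $x$ is $D_0=S^1\times\R\times\C^{n-2}$, with coordinates $(\theta,p,\zeta)$ and
$$\beta=(1+p)\,d\theta+\lambda_{\C},\qquad \sigma_u(\theta,p,\zeta)=\big(\theta+u,\ p,\ (e^{2\pi\sqrt{-1}\,\rho_iu}\zeta_i)_i\big).$$
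The generator $Z$ satisfies $\beta(Z)=1+p+\pi\sum\rho_i|\zeta_i|^2$. Let $x=\{p=0,\ \zeta=0\}$.

Let $e_j\in\C^{n-2}$ be the sum of the basis vectors that are active for $k_j$. Let $A_j$ be the union of the $\sigma$-orbits through the points with $\theta=0$, $\zeta=se_j$ and $\beta(Z)=1$, for $0\le s\le1$. By (m1) these orbits have period exactly $k_j$ when $s>0$. In the coordinates $(s,u)$ we have $\beta|_{A_j}=du$. Different $k_j$ have different active sets, so the $A_j$ meet only along $x$.

A \emph{chord} of a subset of $M$ will mean a Reeb trajectory of length in $(0,L]$ with both ends in the subset.

\begin{Lemma}\label{embed}
There is an embedding $\iota$ into $M$ of a neighborhood of $\bigcup A_j$ in $D_0$, with $\iota^*\lambda=\beta$, such that:
\begin{enumerate}
\item $\iota$ maps the collar $\{s\ge1-s_0\}$ of $A_j$ onto the collar $\{x_0\ge s_0\}$ of $B_j$, with $x_0=1+s_0-s$, and is equivariant near this collar;
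\item $\iota(\bigcup A_j)$ and $\bigcup B_j$ meet only in these collars, and every chord of their union $S$ lies in some $\gamma_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use two standard facts.

(W) Let $A\subset D_0$ be a compact isotropic submanifold, and let $\iota\colon A\to M$ be an embedding, nowhere tangent to $R$, with $\iota^*\lambda=\beta|_A$. Then $\iota$ extends to a neighborhood with $\iota^*\lambda=\beta$, inducing any given isomorphism of symplectic normal bundles. This also holds equivariantly, and relative to a germ already given. To see this, apply Weinstein's isotropic neighborhood theorem \cite{We} in a hypersurface through $\iota(A)$ transverse to $R$. One gets $\iota^*\lambda=\beta+dg$ with $g|_A=0$, and then flows along $R$ for time $-g$.

(G) Let a map from a compact surface to a contact manifold be an isotropic immersion near the boundary. Suppose that its differential there extends to an injective isotropic bundle map covering it. Then it can be $C^0$-approximated, relative to the boundary, by isotropic immersions. This is Gromov's $h$-principle \cite{Gr}, \cite[\S7.2]{CE}.

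\emph{The ends.} Take a small Darboux transversal through a point lying on no $L$-short orbit. It has no chords. Embed $x$ in it as the curve $(\varepsilon_1e^{2\pi\sqrt{-1}\,\theta},\varepsilon_2e^{2\pi\sqrt{-1}\,m\theta},0,\dots,0)$, where $m$ is large and $\pi(\varepsilon_1^2+m\varepsilon_2^2)=1$. Extend by (W), choosing the framing so that the coordinate trivialization of $TD_0$ corresponds to the disc trivialization of $\xi$.

Identify the collars as in (1), with $\varphi=u/k_j$. On both symplectic normal bundles, $\sigma_{k_j}$ acts by $e^{2\pi\sqrt{-1}\,k_j\rho_i}$ on one complex line for each passive $i$, and trivially on the complement. So (W) gives an equivariant extension near the collar.

For small $s_0$, trajectories of length $L$ from $B_j$ stay near $\gamma_j$. The function $\tau_j$ vanishes on $B_j$ and increases strictly along these trajectories, except on $\gamma_j$. Hence the pieces built so far have no chords outside the $\gamma_j$.

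\emph{The middle.} Since $M$ is simply connected, the two ends of each $A_j$ can be joined by a smooth annulus $\iota_0$. We have $2+2+1<2n-1$, and there are finitely many $L$-short orbits. So generic annuli are embedded, disjoint, nowhere tangent to $R$, and create no chords. Call the resulting complex $S_0$.

Away from the $\gamma_j$, the set $S_0$ lies in a hypersurface $D$ transverse to $R$. Let $P_j$ be a thin flow box over a tubular neighborhood in $D$ of the $j$-th new annulus. By compactness, every chord of $S_0\cup\bigcup_iP_i$ with an end in $P_j$ stays in $P_j$.

Extend the coordinate $u$ to a function $\hat u\colon P_j\to\R/k_j\Z$ that is constant along $R$. Then $\lambda-d\hat u$ is a contact form with Reeb field $R$, and $\iota_0$ is isotropic for it near the boundary. The space $U(n-1)/U(n-3)$ of isotropic two-frames is simply connected. So (G) gives an isotropic immersion $\iota_1$ that is $C^0$-close to $\iota_0$. Since $2+2<\dim D$, a generic small perturbation through such immersions makes its projection to $D$ injective, and disjoint from the other pieces except along their common boundary.

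The function $g=\hat u\circ\iota_1-u$ is small and vanishes near the boundary. Flowing $\iota_1$ along $R$ for time $-g$ gives an embedding $\iota$ into $P_j$ with $\iota^*\lambda=du$. It is nowhere tangent to $R$ and satisfies (2).

\emph{The framing.} To apply (W) relative to the ends, the normal bundle isomorphisms given there must extend over the annulus. The obstruction lies in $\pi_1U(n-3)=\pi_1U(n-1)$. It vanishes if the coordinate and disc trivializations are homotopic at both ends.

Near $x$ this was arranged. On the collar, consider the loop $(d\sigma_u)_{0\le u\le K}$. Its Maslov index in the coordinate trivialization is $K\sum\rho_i$. Its index in the disc trivialization can be computed at $\gamma_j$, where it is also $K\sum\rho_i$ by our choice of framing. So the two trivializations are homotopic there as well.
\end{proof}

Extend $\iota$ by the Reeb flow to a flow box with $\lambda=dt+\beta$. The circle actions now fit together on a neighborhood $U$ of $S$, giving a locally free action $\sigma$ that preserves $\lambda$. From now on, sets and functions in $U$ are $\sigma$-invariant. Put $C=U\cap\bigcup C_j$.

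Interpolate between $t$ and $\tau_j$ over the collars, using a cutoff that is constant along $R$. This gives a function $\tau$ on $U$ with $R\tau>0$ off $C$.

Since $\lambda(Z)=1$ on $S$, after shrinking $U$ we can write
$$\lambda=\frac{\mu}{1+h},\qquad \mu=\frac{\lambda}{\lambda(Z)},\qquad h|_S=0 .$$
The Reeb field of $\mu$ is $Z$. Near $\gamma_j$ we have $h=\kappa/(1+H_{pas})$, so $h$ and $dh$ vanish on $C$.

For a function $g$, let $Y_g$ be the contact vector field with $\mu(Y_g)=g$. Then $\mu/(1+g)$ has Reeb field $Z+Y_g$. With $\Psi=-Y_\tau$, antisymmetry of the Poisson bracket gives
\begin{equation}\label{lyap}
(Z+Y_g)\,\tau=\Psi g .
\end{equation}
In particular $\Psi h>0$ off $C$.

\subsection{Flattening and collapsing}

\begin{Lemma}\label{flat}
For every neighborhood $V$ of $S$ there is a smooth $\tilde h$ that vanishes near $S$, equals $h$ outside a compact subset of $V$, and satisfies $|\tilde h|\le|h|$ and $\Psi\tilde h\ge0$.
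\end{Lemma}

\begin{proof}
Take a cutoff $\psi\colon U\to[0,1]$, supported in $V$ and equal to $1$ near $S$. Choose it so that near $C_j$ it depends only on the $|w_i|^2$ with $i$ passive. These functions are preserved by $\Psi$, so $\Psi\psi=0$ near $C$. Away from $C$, the field $\Psi$ is transverse to $\{h=0\}$. Redefine $\psi$ near this level by extending its values along the flow lines of $\Psi$. Then $\Psi\psi=0$ on $\{|h|\le\delta\}$ for some $\delta>0$.

Let $\phi$ be nondecreasing and zero near $0$, with $|\phi(y)|\le|y|$, and with $\phi(y)=y$ for $|y|\ge\delta$. Put $\tilde h=(1-\psi)h+\psi\,\phi(h)$. Then
$$\Psi\tilde h=\big(1-\psi+\psi\,\phi'(h)\big)\Psi h+\big(\phi(h)-h\big)\Psi\psi .$$
The first term is nonnegative and the second vanishes.
\end{proof}

\begin{Lemma}\label{collapse}
For every neighborhood $W$ of $S$ there is a smooth $F$ on $U$, equal to $h$ outside a compact subset of $W$, such that $F|_x=0$ and $x$ is the unique $L$-short $\sigma$-orbit on which $dF=0$.
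\end{Lemma}

\begin{proof}
Let $q$ be supported in small neighborhoods of the $\gamma_j$, and equal to $\sum_{i\text{ passive}}|w_i|^2$ near $\gamma_j$. Then $q$ and $dq$ vanish on all $L$-short $\sigma$-orbits, and in particular on $S$. Near $S$, the only critical orbits of $h'=h+q$ are the $\gamma_j$.

Near $x$ use the slice $\{\theta=0\}$, with coordinates $(t,\beta(Z)-1,\zeta)\in\R^{2n-2}$. The group $\Gamma=\Z/K$ acts linearly on it, and $S$ meets it in radial segments. Extend the radial vector field to an invariant field near $S$ that is tangent to the annuli and points along them from $x$ towards the $\gamma_j$. Its backward flow carries $S$ into a small tube around $x$ in finite time. We may therefore regard $S$ as a finite union $\bar S$ of segments from $0$ in $\R^{2n-2}$. Likewise $h'$ becomes a $\Gamma$-invariant function on a small star-shaped neighborhood $O\subset W$ of $\bar S$, with no critical points off $\bar S$. All choices below are $\Gamma$-invariant.

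Choose a smooth $\chi\colon\R^{2n-2}\to[0,1]$ that vanishes exactly on $\bar S$, is nondecreasing along rays, and equals $1$ outside a compact subset of $O$. (Take a rapidly convergent convex combination of radial step functions for star-shaped neighborhoods shrinking to $\bar S$.) The map $c(y)=\chi(y)y$ is a diffeomorphism from $O\setminus\bar S$ to $O\setminus\{0\}$. So $g=h'\circ c^{-1}$ is smooth, without critical points, on $O\setminus\{0\}$. It extends continuously by $g(0)=0$.

It remains to smooth $g$ at $0$. Repeat the construction of Lemma \ref{flat} with $g$, $\nabla g$ and $\{0\}$ in place of $h$, $\Psi$ and both $S$ and $C$. For neighborhoods $V_\nu$ shrinking to $0$, it gives functions $g_\nu$ that vanish near $0$ and hence are smooth. They equal $g$ outside $V_\nu$ and satisfy $dg_\nu(\nabla g)\ge0$.

Let $F'=\sum\varepsilon_\nu g_\nu$, where the $\varepsilon_\nu>0$ have sum $1$ and decrease fast enough for convergence in $C^\infty$. Then $F'$ is flat at $0$ and equals $h'$ outside a compact subset of $O$. Each $y\ne0$ lies outside some $V_\nu$, so $dF'(\nabla g)>0$ at $y$. The function $F=F'-q$, extended by $h$, has the required properties. Outside $O$ this is because the $\gamma_j$ are the only $L$-short $\sigma$-orbits in $C$.
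\end{proof}

\subsection{End of the proof of Proposition \ref{absorb}}
By Lemma \ref{embed}(2) and compactness, $S$ has a neighborhood $V$ with $\overline V\subset U$ such that every chord of $\overline V$ stays in $U$. We take $V$ so small that it misses the $L$-short orbits other than the $\gamma_j$, and that $h$ is as small as we like on it.

Take $\tilde h$ from Lemma \ref{flat}, and an open neighborhood $W\subset V$ of $S$ on which $\tilde h=0$. Take $F$ from Lemma \ref{collapse}, equal to $h$ outside a compact set $W'$ with $S\subset W'\subset W$. For small $\varepsilon>0$ put
$$g_\varepsilon=(1-\varepsilon)\tilde h+\varepsilon F,\qquad \lambda_\varepsilon=\frac{\mu}{1+g_\varepsilon},$$
and extend $\lambda_\varepsilon$ by $\lambda$. Then $\lambda_\varepsilon=f\lambda$ with $f$ close to $1$, and $x$ is a closed orbit of $\lambda_\varepsilon$ of period $1$.

Let $y$ be an $L$-short orbit of $\lambda_\varepsilon$ that meets $V$. We must show that it covers $x$. Its segments outside $V$ are chords of $\overline V$ for $\lambda$, so $y$ lies in $U$.

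Suppose that $y$ misses $W'$. Off $W'\cup C$ we have $\Psi g_\varepsilon\ge\varepsilon\Psi h>0$. By \eqref{lyap}, the closed orbit $y$ then lies in $C$. There $g_\varepsilon$ and $dg_\varepsilon$ vanish, so $y$ is an $L$-short $\sigma$-orbit in $C$. It is therefore some $\gamma_j\subset W'$, which is a contradiction.

So $y$ meets $W'$. On $W$ the Reeb field is the sum $Z+\varepsilon Y_F$ of two commuting fields. For small $\varepsilon$ it follows that $y$ stays in $W$, within $O(\varepsilon)$ of a $\sigma$-orbit.

Consider such orbits along a sequence $\varepsilon\to0$. A subsequence converges to a $\sigma$-orbit, with periods $P_\varepsilon\to P\in(0,L]$. In a slice to this orbit, $Y_F$ induces the Hamiltonian vector field $X_F$. The time-$\varepsilon P_\varepsilon$ flow of $X_F$ carries a point $y_0$ of $y$ to $\sigma_{-P}(y_0)$. Here $\sigma_{-P}$ belongs to the finite isotropy group, so $y_0$ is periodic for $X_F$ with period $O(\varepsilon)$.

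The periods of nonconstant orbits of a Lipschitz vector field are bounded below \cite{Yo}. Hence, for small $\varepsilon$, we get $dF(y_0)=0$ and $\sigma_P(y_0)=y_0$. By Lemma \ref{collapse}, $y$ covers $x$. \qed

\section{The Proof of Theorem \ref{fast}}

We start from an ellipsoid with areas $a_1<\dots<a_n<2a_1$, for which $\min f=a_1$ and $\max f=a_n$. Its axis orbits $\gamma_j$ have period $a_j$ and index $n-1+2j$. They are its only orbits of period less than $2a_1$.

Except in (c), we take $a_n/a_1<1+\epsilon$ and $(2-\epsilon)a_1<L<2a_1$. Then $\gamma_j$ matches $\rho$ as soon as $a_j$ is an integer satisfying (m1) and $I_\rho(a_j)=n-1+2j$.

\medskip\noindent\textbf{(a)} Fix an integer $c\ge2$ with $c/(c-1)<1+\epsilon$, and put $a_j=(c-1)n+j$. Let $P$ be the number of prime powers not exceeding $cn$, so that $P=o(n)$. Let $\rho$ consist of:
\begin{itemize}
\item the number $1$;
\item the two numbers $\pm1/q$, for each prime power $q\le cn$;
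\item $e=n-3-2P$ numbers $-b_i/(cn+1)$, with $b_i\in\{1,\dots,c\}$ to be chosen.
\end{itemize}
For $k=a_j$ we have $b_i-1<kb_i/(cn+1)<b_i$. So the entries of the third kind are passive, and (m1) holds because of those of the second kind. In \eqref{index} the pairs $\pm1/q$ cancel, which leaves
$$I_\rho(a_j)=2a_j-\sum_{i=1}^e(2b_i-1).$$
This equals $n-1+2j$ for all $j$ exactly when $\sum(2b_i-1)=(2c-3)n+1$.

The sum can be any integer between $e$ and $(2c-1)e$ with the parity of $e$. The required value has this parity, and it lies in this range for large $n$. Proposition \ref{absorb} now replaces all $n$ orbits by one.

\medskip
For the remaining parts we absorb a block $\gamma_{m+1},\dots,\gamma_{m+d}$ with $d\le n-2$. Suppose that $a_n/a_1<1+1/(n+1)$, that the periods in the block are integers, and that $a_{m+1}$ is prime to $m+2$. Put $r_{m+1}=m+2$, and $r_i=1$ for the other $i$ in the block. Let $\rho$ consist of the $d$ numbers $r_i/a_i$ and of $n-2-d$ copies of $1/(2a_{m+d})$.

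For $i$ and $j$ in the block, $a_jr_i/a_i$ lies in $(r_i,r_i+1)$ if $i<j$, and in $(r_i-1,r_i)$ if $i>j$. So $a_j$ satisfies (m1). Since $\sum r_i=m+d+1$,
$$I_\rho(a_j)=2(m+d+1)+(j-m-1)-(m+d-j)+(n-2-d)=n-1+2j .$$

\medskip\noindent\textbf{(b)} Take large integers $a_j\equiv1\pmod{(n+1)!}$ with $a_n/a_1$ close to $1$. Since $n\ge4$, the orbits split into two blocks of size at most $n-2$. Apply Proposition \ref{absorb} to one block and then to the other.

\medskip\noindent\textbf{(c)} Take the $a_j$ as in (b), with $L=(\Lambda+1)a_1$, $m=1$ and $d=n-2$. If $a_n/a_1$ is close enough to $1$, the only simple $L$-short orbits are the $\gamma_j$. It remains to check (m2) for $1<j<n$.

Up to homotopy with fixed endpoints, the linearized flow of $\gamma_j$ is a loop of Maslov index $n$ times the flow of
$$\pi\sum_{i\ne j}(a_j/a_i-1)|z_i|^2 .$$
Label the passive coordinates by the block. Then $\Phi_{a_j}$ is a loop of Maslov index $\sum r_i=n$ times the flow of
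$$\kappa+\pi\sum_{1<i<n,\ i\ne j}r_i(a_j/a_i-1)|w_i|^2 .$$
Here $\kappa$ has signature $(2,2)$. So both quadratic forms are nondegenerate, with $2(j-1)$ positive squares.

When $\eta$ and $a_n/a_1-1$ are small, the two forms are joined by nondegenerate forms so small that their flows have no nonzero periodic solution of period at most $\Lambda+1$. This proves (m2). After Proposition \ref{absorb}, the simple $L$-short orbits are $\gamma_1$, $\gamma_n$ and $x$.

\medskip\noindent\textbf{(d)} Let $k$ be large and prime to $3$. Take $a_2=k$ and $a_3=k+1$. Take $a_1$ slightly below $k$, and $a_4,\dots,a_n$ slightly above $k+1$. Absorb the block $\gamma_2,\gamma_3$. This leaves $n-1$ simple orbits of period at most $L$. The least period is $1$, while $\max f-\min f$ is as close to $1$ as we like. \qed

\end{document}
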